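\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\bm{\lambda}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\fs}{\mathfrak s}
\newcommand{\one}{\mathbf 1}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

\title{Light-cone Eisenstein series and sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Kelmer and Yu for the Fourier coefficients of light-cone Eisenstein series on hyperbolic $(n+1)$-space. A change of variables replaces the exponential sums over the cone by counts of representations as sums of $n$ squares, and these obey a single recursion at each prime. The proof covers the whole family of forms in their theorem, and shows that each coefficient involves just one Euler product.
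\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Fourier coefficients of Eisenstein series on arithmetic quotients of the hyperbolic space $\mathbb H^{n+1}$ can often be written in terms of Dirichlet $L$-functions. This is classical for the modular surface, and was worked out for Bianchi groups in \cite{EGM85}. Kelmer and Yu \cite{KY23} found such formulas in every dimension for a series summed over the integer points of a light cone. They used them to locate its poles, to bound its supremum norm and to count rational points on spheres. Most of their proof goes into evaluating a two-parameter family of exponential sums modulo prime powers and summing the resulting cases, which are numerous at the prime $2$. The purpose of this note is to show that these sums need not be evaluated.

\begin{rem}
For maximal even lattices there is an earlier, adelic computation due to Hirai \cite{Hir98}. Related local series for split forms are computed by Kim and Yamauchi \cite{KiY25}. Our argument needs neither hypothesis. This matters here, since for example the lattice $\Lambda$ below is not maximal when $8\mid n$.
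\end{rem}

To state the result, let $n\geq1$, let $d\in\N$ be odd and square-free, and put
$$Q_{n,d}(\bm v)=v_1^2+\dots+v_{n+1}^2-d^2v_{n+2}^2,\qquad \bm e_0=(-d,0,\dots,0,1).$$
Let $\mathcal V^+$ be the cone given by $Q_{n,d}(\bm v)=0$ and $v_{n+2}>0$. For $g\in\mathrm{SO}^+_{Q_{n,d}}(\R)$ and $\Re(s)>n$ the \emph{light-cone Eisenstein series} is
$$E_{Q_{n,d}}(s,g)=\frac{\|\bm e_0\|^s}{\zeta(s)}\sum_{\bm v\in\mathcal V^+\cap\Z^{n+2}}\|\bm vg\|^{-s}.$$
With the coordinates of section \ref{sec:coord} it becomes a function of $z=(\bm x,y)\in\mathbb H^{n+1}=\R^n\times\R^+$. In this introduction we take $d=1$ and write $Q_n=Q_{n,1}$.

\subsection{The Fourier expansion}
Let $\Lambda=\{\bm h\in\Z^n:\|\bm h\|^2\text{ is even}\}$, with dual lattice $\Lambda^*$. For even $n$, let $\psi$ be the trivial character modulo $1$ if $4\mid n$, and $\psi=\chi_{-4}$ otherwise. For odd $n$ put $\fs=(-1)^{(n^2-1)/8}$, and attach to each nonzero $\la\in\Lambda^*$ the integer $D=(-1)^{\frac{n-1}2}\|2\la\|^2$ and the primitive character $\chi_D$ inducing $(\frac D\cdot)$. For $\la\neq\bm0$ set
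$$\cL(s;\la)=\frac1{L(s-\frac n2+1,\psi)}\quad(n\text{ even}),\qquad
\cL(s;\la)=\frac{L(s-\frac{n-1}2,\chi_D)}{\zeta(2s-n+1)}\quad(n\text{ odd}).$$
Finally, let $\xi(s)=\pi^{-s/2}\G(\frac s2)\zeta(s)$ and $L^*(s)=(\frac\pi4)^{-\frac{s+1}2}\G(\frac{s+1}2)L(s,\chi_{-4})$, and define
\begin{equation}\label{eq:Phi}
\Phi_n(s)=\frac{\xi(s-n+1)}{\G(\frac{s+1}2)\G(\frac{s-n+1}2)\xi(s)}\,\Xi_n(s)\,\e_n^{(2)}(s),
\end{equation}
where the last two factors are given by the following table.
$$\renewcommand{\arraystretch}{2.4}
\begin{array}{|c|c|c|}
\hline
 & \Xi_n(s) & \e_n^{(2)}(s)\\ \hline
n\equiv0\Mod4 & \G(\frac{2s-n+2}4)^2\dfrac{\xi(s-\frac n2)}{\xi(s-\frac n2+1)} &
\dfrac{2^{s-\frac n2-1}-\frac12(1-(-1)^{\frac n4})}{1-2^{\frac n2-1-s}}\\ \hline
n\equiv2\Mod4 & \G(\frac{2s-n}4)\G(\frac{2s-n+4}4)\dfrac{L^*(s-\frac n2)}{L^*(s-\frac n2+1)} & 2^{s-\frac n2}\\ \hline
n\text{ odd} & \G(\frac{2s-n+1}4)\G(\frac{2s-n+3}4)\dfrac{\xi(2s-n)}{\xi(2s-n+1)} &
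\dfrac{2^{s-\frac{n+1}2}+\fs}{1+\fs2^{\frac{n-1}2-s}}\\ \hline
\end{array}$$

\begin{Thm}[{Kelmer--Yu \cite[Theorem 1.1]{KY23}}]\label{thm:intro}
The function $E_{Q_n}(s,z)$ is $\Lambda$-periodic in $\bm x$ and equals
$$y^s+\Phi_n(s)y^{n-s}+\frac{2^{s-n+1}\pi^s}{\G(s)\zeta(s)}\sum_{\la\in\Lambda^*\setminus\{\bm0\}}\|\la\|^{s-\frac n2}\e_n(s;\la)\cL(s;\la)\,y^{\frac n2}K_{s-\frac n2}(2\pi\|\la\|y)e(\la\cdot\bm x),$$
with explicit functions $\e_n(s;\la)$ whose poles all lie on the line $\Re(s)=\lfloor\frac{n-1}2\rfloor$.
\end{Thm}

We prove this in its sharper form for all $d$, which is \cite[Theorem 4.1]{KY23}. We also prove the bound and the functional equation for $\e_n(s;\la)$ given in \cite[Theorem 4.2]{KY23}. No result of \cite{KY23} is used.

\subsection{The method}
Let $q(\bm h)=\frac12\|\bm h\|^2$. As in \cite{KY23}, Poisson summation leads to sums of $e(\la\cdot\bm h/p^k)$ over the cone $q(\bm h)\equiv0\Mod{p^k}$. We handle them in two steps.

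First, a substitution $\bm h\mapsto\bar a\bm h$ converts these sums into the numbers of points on the sphere $q(\bm h+\la)\equiv q(\la)\Mod{p^k}$; see Lemma \ref{lem:dual}. This step is the same for every $p$, $n$ and $\la$. Second, Hensel's lemma gives a one-step recursion for the generating function of these numbers; see Proposition \ref{prop:rec}. The only arithmetic input is the distribution of a sum of $n$ squares modulo an odd prime and modulo $8$.

The constant term is then the fixed point of the recursion. For the other coefficients the recursion at $2$ does not even have to be solved, and we solve it only to obtain the functional equation.

\begin{rem}
Both steps have precedents. The substitution is familiar from the computation of Jacobi and vector-valued Eisenstein series \cite{EZ85,BK01}. Lemma \ref{lem:dual} is an analogue of the Maass relation for holomorphic Eisenstein series. The closest version we know is due to Schaps \cite{Sch22}, whose proof uses maximality, an additional hyperbolic plane and Kloosterman sums. Separating primitive from imprimitive solutions is the idea behind Igusa's stationary phase formula \cite{Igu00}. For counts of this kind for sums of squares and other quadratic forms, see \cite{Tot14,GO16,Gri26}.
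\end{rem}

\subsection{Outline}
Section \ref{sec:prelim} sets up coordinates and recalls two elementary facts about squares. Section \ref{sec:state} states the results for general $d$ and compares them with \cite{KY23}. The proofs are in section \ref{sec:calc}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
We write $e(t)=e^{2\pi it}$ and $\sigma_r(m)=\sum_{k\mid m}k^r$, and denote the $p$-adic valuation by $\nu_p$. A term multiplied by $\one_{\mathcal C}$ is present only when the condition $\mathcal C$ holds. Once a prime $p$ is fixed we put
$$T=p^{\frac n2-s},\qquad Y=p^{n-1-s}=p^{\frac n2-1}T,\qquad\text{and, for odd $n$,}\quad\beta=\chi_D(p)p^{-\frac12}.$$
For $\la\neq\bm0$ the Euler factor of $\cL(s;\la)$ at $p$ is then
\begin{equation}\label{eq:Lp}
\cL_p=1-\psi(p)T/p\quad(n\text{ even}),\qquad \cL_p=\frac{1-T^2/p}{1-\beta T}\quad(n\text{ odd}).
\end{equation}

The lattice $\Lambda$ has covolume $2$, the form $q$ is integer valued on it, and $\Lambda^*=\Z^n\cup(\Z+\frac12)^n$. Hence
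\begin{equation}\label{eq:half}
\|2\la\|^2\equiv n\Mod8\qquad\text{for }\la\in\Lambda^*\setminus\Z^n.
\end{equation}
For odd $n$ it follows that $D\equiv0,1\Mod4$. So $D=D_0f^2$, with $f\in\N$ and $D_0$ a fundamental discriminant or $1$, and $\chi_D=(\frac{D_0}\cdot)$. In particular, $\cL_p$ does not change when $\la$ is rescaled within $\Lambda^*$.

\subsection{Coordinates}\label{sec:coord}
As in \cite{KY23}, the point $z=(\bm x,y)$ corresponds to $g=u_{\bm x}a_y$, where
$$u_{\bm x}=\begin{pmatrix}1-d^2q(\bm x)&d\bm x&d\,q(\bm x)\\-d\bm x^t&I_n&\bm x^t\\-d^3q(\bm x)&d^2\bm x&1+d^2q(\bm x)\end{pmatrix},\qquad
a_y=\begin{pmatrix}\frac{y+y^{-1}}2&&\frac{y-y^{-1}}{2d}\\&I_n&\\\frac{d(y-y^{-1})}2&&\frac{y+y^{-1}}2\end{pmatrix}.$$
For $\bm v=(v_1,\bm w,v_{n+2})\in\mathcal V^+$ we have $\|\bm v\|=\|\bm e_0\|v_{n+2}$, and we put $t=v_1+dv_{n+2}\geq0$. If $t=0$ then $\bm v$ is a multiple of $\bm e_0$, and $\bm e_0g=y^{-1}\bm e_0$. If $t>0$ then $\bm v$ is determined by $(t,\bm w)$ through
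\begin{equation}\label{eq:last}
v_{n+2}=\frac{t^2+\|\bm w\|^2}{2td}.
\end{equation}
The matrix $g$ sends $(t,\bm w)$ to $(yt,\bm w+td\bm x)$, so that
\begin{equation}\label{eq:height}
\frac{\|\bm e_0\|}{\|\bm vg\|}=\frac2t\cdot\frac{y/d}{(y/d)^2+\|\bm x+\frac{\bm w}{td}\|^2}.
\end{equation}
We will need the standard integral, valid for $\Re(s)>\frac n2$,
\begin{equation}\label{eq:FT}
I(y;\la):=\int_{\R^n}\frac{y^se(-\la\cdot\bm x)}{(y^2+\|\bm x\|^2)^s}\,\mathrm d\bm x=\frac1{\G(s)}
\begin{cases}\pi^{\frac n2}\G(s-\frac n2)y^{n-s}&\la=\bm0,\\
2\pi^s\|\la\|^{s-\frac n2}y^{\frac n2}K_{s-\frac n2}(2\pi\|\la\|y)&\la\neq\bm0.\end{cases}
\end{equation}
It is obtained by inserting $\G(s)A^{-s}=\int_0^\infty e^{-Au}u^{s-1}\,\mathrm du$ and integrating the Gaussian.

\subsection{Two facts about squares}
For any prime $p$ and any $a\in\Z_p^\times$,
\begin{equation}\label{eq:hensel}
j\mapsto aj+pj^2\quad\text{permutes }\Z/p^k\Z\text{ for every }k,
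\end{equation}
because the values at $j$ and $j'$ differ by $j-j'$ times a unit. Since $(a+2pj)^2=a^2+4p(aj+pj^2)$, the square of a uniformly random element of $a+2p\Z_p$ is uniformly distributed in $a^2+4p\Z_p$.

Next let $p$ be odd, and let $R_p(m)$ count the $\bm x\in(\Z/p\Z)^n$ with $\|\bm x\|^2\equiv m\Mod p$. It is classical that
\begin{equation}\label{eq:Fp}
R_p(m)-p^{n-1}=\begin{cases}\psi(p)p^{\frac n2}(\one_{p\mid m}-p^{-1})&n\text{ even},\\
\Big(\frac{(-1)^{(n-1)/2}m}p\Big)p^{\frac{n-1}2}&n\text{ odd}.\end{cases}
\end{equation}
Indeed, the left side is $p^{-1}\gamma^n\sum_{a\neq0}(\frac ap)^ne(-\frac{am}p)$, where $\gamma=\sum_a(\frac ap)e(\frac ap)$ satisfies $\gamma^2=\chi_{-4}(p)p$.

\section{Fourier expansion for the forms \texorpdfstring{$Q_{n,d}$}{Q(n,d)}}\label{sec:state}
Theorem \ref{thm:intro} is the case $d=1$ of the following statement, with $\e_n(s;\la)=\e_{n,1}(s;\la)$.

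\begin{Thm}\label{thm:main}
Let $d$ be odd and square-free. Then $E_{Q_{n,d}}(s,z)$ is $\Lambda$-periodic in $\bm x$, and as meromorphic functions of $s$,
\begin{align*}
E_{Q_{n,d}}(s,z)={}&y^s+\Phi_{n,d}(s)y^{n-s}\\
&+\frac{2^{s-n+1}\pi^s}{d^{\frac n2}\G(s)\zeta(s)}\sum_{\la\in\Lambda^*\setminus\{\bm0\}}\|\la\|^{s-\frac n2}\e_{n,d}(s;\la)\cL(s;\la)\,y^{\frac n2}K_{s-\frac n2}\big(\tfrac{2\pi\|\la\|y}d\big)e(\la\cdot\bm x),
\end{align*}
where the coefficients have the following properties.
\begin{enumerate}
\item[(i)] Put $\theta_p=-\psi(p)p^{\frac n2-1}$ for even $n$, and $\theta_p=\chi_{-4}(p)^{\frac{n+1}2}p^{\frac{n-1}2}$ for odd $n$. Then
$$\Phi_{n,d}(s)=\Phi_n(s)\,d^{s-n}\prod_{p\mid d}\frac{\theta_p+p^{n-1}+p^{n-s}-p^{2n-1-2s}}{1+\theta_pp^{-s}}.$$
\item[(ii)] We have $\e_{n,d}(s;\la)=(-1)^{2\lambda_1}2^{n-1}\prod_{p\mid2d\|2\la\|^2}\e^{(p)}(s;\la)$. For $p\nmid2d$ the factor $\e^{(p)}(s;\la)$ is a polynomial in $p^{-s}$. For $p\mid2d$ it is such a polynomial divided by $1-\psi(p)p^{\frac n2-1-s}$ if $n$ is even, and by $1-p^{n-1-2s}$ if $n$ is odd. Thus all poles of $\e_{n,d}(s;\la)$ lie in $\bigcup_{p\mid2d}\big(\lfloor\frac{n-1}2\rfloor+\frac{\pi i}{\log p}\Z\big)$.
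\item[(iii)] If $\ell$ is the largest integer with $\la/\ell\in\Lambda^*$, then for $\Re(s)\geq\frac n2$
$$|\e_{n,d}(s;\la)|\ll_{n,d}\sigma_0(\|2\la\|^2)\,\sigma_{\frac n2-1}(\ell).$$
\item[(iv)] If $n$ is odd, $n\not\equiv1\Mod8$ and $\chi_D$ is trivial, then $\e_{n,d}(\frac{n+1}2;\la)=0$.
\end{enumerate}
\end{Thm}

\begin{rem}
In \cite[Theorem 4.1]{KY23} a non-constant coefficient is written as a sum over the characters $\chi$ modulo divisors $d_1$ of $d$, with auxiliary factors $\e_n(s;\chi,\la)$. Theorem \ref{thm:main} gives that statement, with these factors equal to $\e_{n,d}(s;\la)$ for $d_1=1$ and to zero for $d_1>1$. For $n\geq2$, part (iii) gives the bound $O(\ell^{\frac n2-1}\|\la\|^\varepsilon)$, which is proved for even $n$ and $d=1$ in \cite[Theorem 4.2]{KY23}.
\end{rem}

\begin{rem}
Two points in the arXiv version of \cite{KY23} need correcting when $d>1$. For $n\equiv2\Mod4$, the denominator in (i) is printed there without the factor $\chi_{-4}(p)$, although the local computations of that paper agree with (i). Also, the characters enter through a factorization lemma in \cite[section 5.2]{KY23} which omits a unit coming from the Chinese remainder theorem. For $n=1$, $d=5$, $t=3$ and $2\lambda=1$, its two sides are $2\cos\frac{3\pi}5$ and $2\cos\frac\pi5$. Lemma \ref{lem:euler} below takes its place.
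\end{rem}

For $d=1$ we also recover the functional equation of \cite[Theorem 4.2]{KY23}, which we write in a symmetric form.

\begin{Thm}\label{thm:FE}
Assume $8\nmid n$, let $\la\in\Lambda^*$ be nonzero, and put
$$(\rho(s),C,w)=\begin{cases}(1-2^{\frac n2-1-s},\ 4,\ 1)&n\equiv4\Mod8,\\
(1,\ 2,\ \chi_{-4}(\frac n2))&n\equiv2\Mod4,\\
(1+\fs2^{\frac{n-1}2-s},\ |D_0|,\ 1)&n\text{ odd}.\end{cases}$$
Then $\rho(n-s)\e_n(n-s;\la)=w\,(\|2\la\|^2/C)^{s-\frac n2}\rho(s)\e_n(s;\la)$.
\end{Thm}

\section{Calculation of the coefficients}\label{sec:calc}
All series below are first considered for $\Re(s)>n+1$, where trivial bounds show that they converge absolutely.

\subsection{Poisson summation}
Let $\kappa=\frac{d^2+1}2$, an integer prime to $d$. For $t\in\N$ define
$$\cR(t)=\Big\{\bm r\in\tfrac1{td}\Lambda:\ td\,q(\bm r)+\tfrac{t\kappa}d\in\Z\Big\}.$$
This set is invariant under translation by $\bm h\in\Lambda$, because
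\begin{equation}\label{eq:shift}
td\,q(\bm r+\bm h)-td\,q(\bm r)=td\,\bm r\cdot\bm h+td\,q(\bm h).
\end{equation}
For $\la\in\Lambda^*$ we may therefore set
$$Z(s;\la)=\sum_{t\geq1}t^{-s}\sum_{\bm r\in\cR(t)/\Lambda}e(\la\cdot\bm r).$$

\begin{Prop}\label{prop:poisson}
We have
$$E_{Q_{n,d}}(s,z)=y^s+\frac{2^{s-1}}{\zeta(s)}\sum_{\la\in\Lambda^*}(-1)^{2\lambda_1}Z(s;\la)I(\tfrac yd;\la)e(\la\cdot\bm x).$$
\end{Prop}
\begin{proof}
The positive multiples of $\bm e_0$ contribute $y^s$. For the other vectors write $\bm w=td(\bm r+\bm b)$, where $\bm b=(1,0,\dots,0)$. Then \eqref{eq:last} becomes
$$v_{n+2}=td\,q(\bm r)+\tfrac{t\kappa}d+td\,r_1.$$
So $\bm v$ is integral if and only if $t\in\N$, $td\,\bm r\in\Z^n$ and $td\,q(\bm r)+t\kappa/d\in\Z$. Multiplying the last condition by $td$ shows that it forces $q(td\,\bm r)\in\Z$. Hence the conditions on $\bm r$ say exactly that $\bm r\in\cR(t)$. Now insert \eqref{eq:height} and apply Poisson summation to each coset of $\Lambda$ in $\cR(t)$. The covolume gives a factor $\frac12$, and the shift by $\bm b$ gives $e(\la\cdot\bm b)=(-1)^{2\lambda_1}$.
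\end{proof}

\subsection{The Euler product}
For a prime $p$ and $k\geq0$ put
$$S_k(\la)=\sum_{\substack{\bm h\in\Lambda/p^k\Lambda\\q(\bm h)\equiv0\Mod{p^k}}}e\Big(\frac{\la\cdot\bm h}{p^k}\Big),\qquad Z_p(\la)=\sum_{k\geq0}S_k(\la)p^{-ks}.$$
For $p\mid d$ let $S'(\la)$ be the sum of $e(\la\cdot\bm h/p)$ over the $\bm h\in\Lambda/p\Lambda$ with $\|\frac dp\bm h\|^2\equiv-1\Mod p$.

\begin{Lem}\label{lem:euler}
We have $Z(s;\la)=\prod_pW_p(\la)$, where $W_p(\la)=Z_p(\la)$ for $p\nmid d$, and
$$W_p(\la)=S'(\la)-S_1(\la)+p^s(Z_p(\la)-1)\qquad\text{for }p\mid d.$$
\end{Lem}
\begin{proof}
Split $\bm r\in\frac1{td}\Lambda/\Lambda$ into its $p$-primary parts $\bm r_p$. Then $\bm r-\bm r_p\in\Lambda\otimes\Z_p$. By \eqref{eq:shift}, we have $\bm r\in\cR(t)$ if and only if $td\,q(\bm r_p)+t\kappa/d\in\Z_p$ for every $p$. The inner sum in $Z(s;\la)$ is thus a product over $p$ of sums over $\bm r_p$, and the $p$-th of these depends on $t$ only through $k=\nu_p(t)$.

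If $p\nmid d$, then $\bm r_p=\bm h/p^k$ and this sum is $S_k(\la)$. If $p\mid d$, then $\bm r_p=\bm h/p^{k+1}$. In that case the sum is $S'(\la)$ for $k=0$, and it is $S_{k+1}(\la)$ for $k\geq1$, since then $t\kappa/d\in\Z_p$. Multiply by $p^{-ks}$ and sum over $k$.
\end{proof}

\subsection{From the cone to the sphere}
Fix a prime $p$, and define
$$N_k(\la)=\#\{\bm h\in\Lambda/p^k\Lambda:\ q(\bm h)+\la\cdot\bm h\equiv0\Mod{p^k}\},\qquad B_p(\la)=(1-Y)\sum_{k\geq0}N_k(\la)p^{-ks}.$$

\begin{Lem}\label{lem:dual}
For every $\la\in\Lambda^*$ we have $Z_p(\la)=B_p(\la)+\one_{\la\in p\Lambda^*}\,YZ_p(\la/p)$. Consequently, with $\ell$ as in Theorem \ref{thm:main},
\begin{equation}\label{eq:ZB}
Z_p(\bm0)=\frac{B_p(\bm0)}{1-Y},\qquad Z_p(\la)=\sum_{j=0}^{\nu_p(\ell)}Y^jB_p(\la/p^j)\quad(\la\neq\bm0).
\end{equation}
\end{Lem}
\begin{proof}
Let $k\geq1$. With $a$ running over $\Z/p^k\Z$ and $\bm h$ over $\Lambda/p^k\Lambda$, we have
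$$S_k(\la)=\frac1{p^k}\sum_{a,\bm h}e\Big(\frac{a\,q(\bm h)+\la\cdot\bm h}{p^k}\Big),\qquad
N_k(\la)=\frac1{p^k}\sum_{a,\bm h}e\Big(\frac{a\,(q(\bm h)+\la\cdot\bm h)}{p^k}\Big).$$
If $a$ is a unit with inverse $\bar a$, then $\bm h\mapsto\bar a\bm h$ turns the $a$-th term of the first sum into the $\bar a$-th term of the second. So the units contribute equally to both sums.

The multiples of $p$ contribute $p^{n-1}N_{k-1}(\la)$ to the second sum. To the first they contribute $\one_{\la\in p\Lambda^*}\,p^{n-1}S_{k-1}(\la/p)$, as one sees by summing first over each coset of $p^{k-1}\Lambda$. Hence
$$S_k(\la)-\one_{\la\in p\Lambda^*}\,p^{n-1}S_{k-1}(\la/p)=N_k(\la)-p^{n-1}N_{k-1}(\la).$$
Multiply by $p^{-ks}$, sum over $k\geq1$, and add $S_0(\la)=N_0(\la)=1$.
\end{proof}

We now express $B_p$ through sums of squares. Let $\bm x$ be uniformly random in $\Z_p^n$. For $m\in\Q_p$ put
$$\delta_k(m)=p^k\,\Prob(\|\bm x\|^2\in m+p^k\Z_p)\quad(k\geq0),\qquad A_k(m)=\delta_k(m)-\delta_{k-1}(m)\quad(k\geq1).$$
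These vanish unless $m\in\Z_p$. For $m\in\Z_p$ define
$$b_p(m)=1+\sum_{k\geq1}A_k(m)Y^k\quad(p\text{ odd}),\qquad b_2(m)=1+\sum_{k\geq1}A_{k+1}(m)Y^k.$$

\begin{Lem}\label{lem:sphere}
We have $B_p(\la)=b_p(\|\la\|^2)$, except that $B_2(\la)=1$ when $\la\notin\Z^n$.
\end{Lem}
\begin{proof}
With $\bm x=\bm h+\la$ and $m=\|\la\|^2$, the congruence defining $N_k(\la)$ reads $\|\bm x\|^2\in m+2p^k\Z_p$. For odd $p$ this gives $N_k(\la)=p^{k(n-1)}\delta_k(m)$. For $p=2$ and $\la\in\Z^n$, every solution $\bm x\in\Z_2^n$ lies in $\la+\Lambda\otimes\Z_2$, a set of measure $\frac12$. Thus $N_k(\la)=2^{k(n-1)}\delta_{k+1}(m)$. In both cases $B_p(\la)=b_p(m)$.

Suppose $p=2$ and $\la\notin\Z^n$. Adding $2j$ to $h_1$ changes $q(\bm h)+\la\cdot\bm h$ by $(2h_1+2\lambda_1)j+2j^2$, and $2\lambda_1$ is odd. By \eqref{eq:hensel} the values of $q(\bm h)+\la\cdot\bm h$ are equidistributed modulo $2^k$. So $N_k(\la)=2^{k(n-1)}$ and $B_2(\la)=1$.
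\end{proof}

\subsection{A recursion for the local factors}
Put $\eta(k)=1$ if $k\equiv0\Mod8$, $\eta(k)=-1$ if $k\equiv4\Mod8$, and $\eta(k)=0$ otherwise.

\begin{Prop}\label{prop:rec}
Let $m\in\Z_p$. For odd $p$,
\begin{equation}\label{eq:recp}
b_p(m)=1+(R_p(m)-p^{n-1})p^{-s}-\one_{p\mid m}T^2/p+\one_{p^2\mid m}T^2b_p(m/p^2),
\end{equation}
and for $p=2$,
\begin{equation}\label{eq:rec2}
b_2(m)=1+T\cos\tfrac{\pi(n-2m)}4+\eta(m-n)T^2+\one_{4\mid m}T^2\big(b_2(m/4)-1\big).
\end{equation}
\end{Prop}
\begin{proof}
Let $\delta_k^*(m)$ be the contribution to $\delta_k(m)$ of the vectors $\bm x\notin p\Z_p^n$. On each coset of $2p\Z_p^n$ consisting of such vectors, some coordinate is a unit, and its square is uniform in a coset of $4p\Z_p$. Hence $\delta^*_k(m)$ is the same for all $k\geq1$ if $p$ is odd, and for all $k\geq3$ if $p=2$. Rescaling the remaining vectors by $p$ gives
$$\delta_k(m)=\delta_k^*(m)+p^{2-n}\delta_{k-2}(m/p^2)\qquad(k\geq2).$$
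Since $p^{2-n}Y^2=T^2$, it follows that
$$A_k(m)Y^2=T^2A_{k-2}(m/p^2)$$
for $k\geq3$ if $p$ is odd, and for $k\geq4$ if $p=2$. It remains to find two initial terms.

For odd $p$ we have $\delta_1(m)=p^{1-n}R_p(m)=\delta_1^*(m)+\one_{p\mid m}p^{1-n}$. Therefore
$$A_1(m)Y=(R_p(m)-p^{n-1})p^{-s},\qquad A_2(m)Y^2=\one_{p^2\mid m}T^2-\one_{p\mid m}T^2/p,$$
which proves \eqref{eq:recp}.

For $p=2$ we have
$$A_k(m)=2^{k-1}\Big(\Prob\big(\|\bm x\|^2\equiv m\Mod{2^k}\big)-\Prob\big(\|\bm x\|^2\equiv m+2^{k-1}\Mod{2^k}\big)\Big).$$
Thus $A_2(m)$ is twice the real part of the mean of $i^{\|\bm x\|^2-m}$, and this mean is $i^{-m}(\frac{1+i}2)^n$. So $A_2(m)Y=T\cos\frac{\pi(n-2m)}4$. In $A_3(m)$ the vectors having an even coordinate cancel, because adding $2$ to the first even coordinate changes $\|\bm x\|^2$ by $4$ modulo $8$. The other vectors have measure $2^{-n}$ and satisfy $\|\bm x\|^2\equiv n\Mod8$. So $A_3(m)Y^2=\eta(m-n)T^2$, which proves \eqref{eq:rec2}.
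\end{proof}

For odd $n$ define $F_{-1}=0$, $F_0=1$, and $F_j=1-\beta T+T^2F_{j-1}$ for $j\geq1$. Explicitly,
$$F_j=1-\beta T+T^2-\beta T^3+\dots-\beta T^{2j-1}+T^{2j}.$$

\begin{Cor}\label{cor:odd}
Let $p$ be odd, $\la\neq\bm0$ and $\alpha=\nu_p(\|2\la\|^2)$. Then
$$\frac{B_p(\la)}{\cL_p}=\begin{cases}\sum_{j=0}^{\alpha}(\psi(p)T)^j&n\text{ even},\\F_{\lfloor\alpha/2\rfloor}&n\text{ odd},\end{cases}
\qquad\quad
B_p(\bm0)=\begin{cases}\frac{1-\psi(p)T/p}{1-\psi(p)T}&n\text{ even},\\[3pt]\frac{1-T^2/p}{1-T^2}&n\text{ odd}.\end{cases}$$
\end{Cor}
\begin{proof}
Insert \eqref{eq:Fp} into \eqref{eq:recp}. For even $n$, the first three terms add up to $\cL_p\,(1+\one_{p\mid m}\psi(p)T)$. For odd $n$, they add up to $1+\beta T=\cL_p$ if $p\nmid m$, and to $1-T^2/p$ if $p\mid m$. For $\la\neq\bm0$ the last expression is $\cL_p\,(1-\beta T)$, and $\beta=0$ when $\alpha=1$. The first formula now follows by induction on $\alpha$. The second follows by taking $m=0$ and solving for $b_p(0)$.
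\end{proof}

\subsection{Assembling the coefficients}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Periodicity is contained in Proposition \ref{prop:poisson}.

\smallskip\noindent\emph{The constant term.}
Put $u=s-\frac n2$. Let $\cL^0(s)$ be $L(u,\psi)/L(u+1,\psi)$ for even $n$ and $\zeta(2u)/\zeta(2u+1)$ for odd $n$. By Corollary \ref{cor:odd}, its Euler factor $\cL^0_p$ equals $B_p(\bm0)$ for odd $p$. So Proposition \ref{prop:poisson}, \eqref{eq:FT}, Lemma \ref{lem:euler} and \eqref{eq:ZB} give
\begin{equation}\label{eq:const}
\Phi_{n,d}(s)=\frac{2^{s-1}\pi^{\frac n2}\zeta(s-n+1)}{\G(s)\zeta(s)}\cdot\G(u)\cL^0(s)\cdot\frac{b_2(0)}{\cL_2^0}\cdot d^{s-n}\prod_{p\mid d}\frac{W_p(\bm0)}{Z_p(\bm0)}.
\end{equation}
The duplication formula $\G(\frac u2)\G(\frac{u+1}2)=2^{1-u}\sqrt\pi\,\G(u)$ rewrites the first two factors as
$$\frac{\pi\,\xi(s-n+1)}{\G(\frac{s+1}2)\G(\frac{s-n+1}2)\xi(s)}\qquad\text{and}\qquad\frac{2^u\,\Xi_n(s)}{\pi c},$$
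where $c=2,1,\sqrt2$ in the three rows of the table after \eqref{eq:Phi}. Next, \eqref{eq:rec2} with $m=0$ and $T=2^{-u}$ gives
$$b_2(0)=1+\frac{T\cos\frac{\pi n}4+\eta(n)T^2}{1-T^2}.$$
In the same three cases, using $\cos\frac{\pi n}4=\fs/\sqrt2$ for odd $n$, we get
$$\frac{b_2(0)}{\cL^0_2}=\frac{1-(1-(-1)^{\frac n4})T}{1-T/2},\qquad1,\qquad\frac{1+\fs\sqrt2\,T}{1+\fs T/\sqrt2}.$$
Each of these equals $cT\e_n^{(2)}(s)$. Hence the first three factors of \eqref{eq:const} multiply to $\Phi_n(s)$.

Now let $p\mid d$. By \eqref{eq:Fp}, the difference $\Delta=S'(\bm0)-S_1(\bm0)=R_p(-1)-R_p(0)$ is $-\psi(p)p^{\frac n2}$ for even $n$ and $\theta_p$ for odd $n$. In both cases Corollary \ref{cor:odd} gives $(1-\Delta p^{-s})/B_p(\bm0)=(1-T^2)/(1+\theta_pp^{-s})$. Therefore
$$\frac{W_p(\bm0)}{Z_p(\bm0)}=p^s\Big(1-\frac{(1-Y)(1-T^2)}{1+\theta_pp^{-s}}\Big)=\frac{\theta_p+p^{n-1}+p^{n-s}-p^{2n-1-2s}}{1+\theta_pp^{-s}},$$
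and (i) follows.

\smallskip\noindent\emph{The other terms.}
For $\la\neq\bm0$ define
\begin{equation}\label{eq:defeps}
\e^{(p)}(s;\la)=W_p(\la)/\cL_p,\qquad\e_{n,d}(s;\la)=(-1)^{2\lambda_1}2^{n-1}\prod_p\e^{(p)}(s;\la).
\end{equation}
By Proposition \ref{prop:poisson} and Lemma \ref{lem:euler}, the stated expansion holds for $\Re(s)>n+1$.

Let $\alpha_p=\nu_p(\|2\la\|^2)$ and $H_p=(\alpha_p+1)\sigma_{\frac n2-1}(p^{\nu_p(\ell)})$. Each of the three functions below is a polynomial in $T$ of degree at most $\alpha_p$, with the stated bound on the disc $|T|\leq1$.
\begin{itemize}
\item For odd $p$, the function $Z_p(\la)/\cL_p$ is bounded by $H_p$, and it equals $1$ if $\alpha_p=0$. This follows from \eqref{eq:ZB} and Corollary \ref{cor:odd}.
\item The function $Z_2(\la)$ is bounded by $H_2$. Indeed, induction in \eqref{eq:rec2} shows that for $m\in\N$, both the degree of $b_2(m)-1$ and its size on the disc are at most $\nu_2(4m)$. Now use Lemma \ref{lem:sphere} and \eqref{eq:ZB}.
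\item For $p\mid d$, the function $W_p(\la)$ is $O_{n,p}(H_p)$. Indeed, by \eqref{eq:recp} and \eqref{eq:ZB}, $Z_p(\la)$ is a polynomial of degree at most $\alpha_p+1$ with constant term $1$. So $p^s(Z_p(\la)-1)$ is a polynomial. The first item bounds it on $|T|=1$, and the maximum principle bounds it inside.
\end{itemize}
Together with \eqref{eq:Lp} this proves (ii). It also proves (iii), since $\Re(s)\geq\frac n2$ means $|T|\leq1$, and $1/\cL_p$ is bounded there.

A polynomial of degree $\alpha$ bounded by $H$ on the unit disc is bounded by $H|T|^\alpha$ outside it. So $\e_{n,d}(s;\la)$ grows at most polynomially in $\|\la\|$, locally uniformly in $s$ away from the set in (ii). By the standard bounds for Dirichlet $L$-functions, the same is true of $\cL(s;\la)$ away from a discrete set independent of $\la$. Since the Bessel function decays exponentially, the expansion continues meromorphically to all $s$.

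\smallskip\noindent\emph{The zero at $s=\frac{n+1}2$.}
Under the hypotheses of (iv), $D$ is a square, and so $n\equiv5\Mod8$. As $5$ is not a square modulo $8$, \eqref{eq:half} shows that every vector $\la/2^j$ in \eqref{eq:ZB} lies in $\Z^n$. Its squared norm $m$ is a perfect square. At $s=\frac{n+1}2$ we have $T=1/\sqrt2$, and \eqref{eq:rec2} reads
$$b_2(m)=1-\tfrac12-\tfrac12=0\quad(m\equiv1\Mod8),\qquad b_2(m)=\tfrac12b_2(m/4)\quad(4\mid m).$$
Thus $b_2$ vanishes at every positive square, and $Z_2(\la)=0$. By (ii) the remaining factors in \eqref{eq:defeps} are finite at this point, which proves (iv).
\end{proof}

\subsection{The functional equation}
To prove Theorem \ref{thm:FE} we solve the recursion at $2$. Combined with \eqref{eq:ZB} and Corollary \ref{cor:odd}, this also puts $\e_n(s;\la)$ in closed form.

\begin{Lem}\label{lem:two}
Let $p=2$. For $m=2^am'\in\N$ with $m'$ odd,
$$b_2(m)=\begin{cases}1+\one_{a\geq1}\,\eta(n)\big(\sum_{0<j<a}T^j-T^a\big)&n\equiv0\Mod4,\\
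1+\chi_{-4}(\frac n2m')T^{a+1}&n\equiv2\Mod4.\end{cases}$$
For odd $n$ and nonzero $\la\in\Lambda^*$, write $D=D_0f^2$, $j=\nu_2(f)$ and $U=\fs T/\sqrt2$. Then
\begin{equation}\label{eq:twoodd}
(1-\beta T)B_2(\la)=(1-U)(F_j+2UF_{j-1}).
\end{equation}
\end{Lem}
\begin{proof}
Let $J=T\cos\frac{\pi(n-2m)}4+\eta(m-n)T^2$. If $4\mid n$, then $\eta(n)J$ equals $0$, $-T$, $T-T^2$ or $T+T^2$, according as $a=0$, $1$, $2$ or $a\geq3$. If $n\equiv2\Mod4$, then $J=\one_{a\leq1}\,\chi_{-4}(\frac n2m')T^{a+1}$. The first formula follows from \eqref{eq:rec2} by induction on $a$.

Let $n$ be odd. If $\la\notin\Z^n$, then $B_2(\la)=1$, and \eqref{eq:half} gives $j=0$ and $\beta T=U$, so \eqref{eq:twoodd} holds. Otherwise put $m=\|\la\|^2$ and $m^*=(-1)^{\frac{n-1}2}m=D/4$. We have $T^2=2U^2$ and
$$T\cos\tfrac{\pi(n-2m)}4=U\big(\cos\tfrac{\pi m^*}2+\sin\tfrac{\pi m^*}2\big).$$
There are three cases.
\begin{itemize}
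\item If $m^*\equiv2,3\Mod4$, then $j=0$, $\beta=0$ and $b_2(m)=1-U$.
\item If $m^*\equiv1\Mod4$, then $j=1$. The sign $\omega=\eta(m-n)$ equals $\fs\chi_D(2)$, so $\beta T=\omega U$ and $b_2(m)=1+U+2\omega U^2$. Both sides of \eqref{eq:twoodd} equal $1+(1-\omega)U+\omega U^2-2U^3$.
\item If $4\mid m$, then $j\geq1$ and $b_2(m)=(1-U)(1+2U)+T^2b_2(m/4)$. Now \eqref{eq:twoodd} follows by induction from the relations $F_k=1-\beta T+T^2F_{k-1}$ for $k=j$ and $k=j-1$. When $j=1$ the relation for $k=0$ is valid as well, since then $m/4$ falls under the first case and $\beta=0$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FE}]
Let $M=\|2\la\|^2$, with odd part $M'$. Put $P_p(\la)=B_p(\la)/\cL_p$ for odd $p$, and $P_2(\la)=\rho(s)B_2(\la)/\cL_2$. Thus $P_2(\la)$ is $B_2(\la)$ for even $n$, and $F_j+2UF_{j-1}$ for odd $n$.

By Corollary \ref{cor:odd} and Lemma \ref{lem:two}, each $P_p(\la)$ is a polynomial in $T$ of degree $\nu_p(M/C)$, and reversing its coefficients multiplies it by a sign $w_p$. This sign is $1$ unless $n\equiv2\Mod4$. In that case $w_p=\chi_{-4}(p)^{\nu_p(M)}$ for odd $p$, and $w_2=\chi_{-4}(\frac n2M')$. For even $n$ and $\la\notin\Z^n$, where $P_2(\la)=1$, these assertions at $2$ follow from \eqref{eq:half}.

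The map $s\mapsto n-s$ inverts $T$, so it multiplies $P_p(\la)$ by $w_pT^{-\nu_p(M/C)}$, and $Y$ by $T^{-2}$. Replacing $\la$ by $\la/p$ lowers $\nu_p(M/C)$ by $2$ and preserves $w_p$. Hence every term $Y^kP_p(\la/p^k)$ arising from \eqref{eq:ZB} is multiplied by the same factor $w_pT^{-\nu_p(M/C)}$. The product of these factors over all $p$ is $w\,(M/C)^{s-\frac n2}$, and the theorem follows from \eqref{eq:defeps}.
\end{proof}

\end{document}
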